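\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\Cb}{C_{\mathrm b}}
\DeclareMathOperator{\Tr}{Tr}
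\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Complex interpolation for all power weights]{Complex interpolation of power-weighted Sobolev spaces: critical weights, fractional smoothness and rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B70, 46E35; Secondary: 42B15, 46E40}
\keywords{Complex interpolation, power weights, Bessel potential spaces, Lipschitz domains, normal boundary operators}

\begin{abstract}
We show that the vector-valued Sobolev spaces with weights $\operatorname{dist}(\cdot,\pa\OO)^\gam$, $\gam>-1$, on a Lipschitz domain $\OO$ belong to a scale that is stable under simultaneous complex interpolation of smoothness, integrability and weight. The same holds for the subspaces defined by a normal system of boundary operators, provided that the H\"older regularity of the boundary exceeds the smoothness of the traces. There are no exceptional values of the parameters. At the critical ones, a boundary condition becomes an integrability condition of Lions--Magenes type. This answers three questions raised by Roodenburg.
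\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\OO\subseteq\RR^d$ be a domain, $\delta(x):=\operatorname{dist}(x,\pa\OO)$ and $w_\gam:=\delta^\gam$. The purpose of this paper is to determine the complex interpolation spaces of the Sobolev spaces $W^{k,p}(\OO,w_\gam)$, with and without boundary conditions, for every $\gam>-1$.

Such results identify the domains of fractional powers of elliptic operators. In the unweighted case they go back to Grisvard \cite{Gr67} and Seeley \cite{Se72}, see also \cite{Am19}. The Muckenhoupt range $\gam\in(-1,p-1)$ is studied in \cite{LMV17}. Larger exponents are needed to treat rough data and rough domains \cite{LLRV24,LLRV25,LV18}, but for them the usual reduction to $\RR^d$ by extension is not available.

The most general result known to us for such weights is due to Roodenburg \cite[Theorem 1.1]{Ro25}. Let $\BB=(\BB_0,\dots,\BB_n)$ be a normal system of boundary operators of orders $m_0<\dots<m_n$. Let $W^{\ell,p}_\BB$ consist of the $u\in W^{\ell,p}$ with $\BB_iu=0$ whenever $m_i<\ell-\frac{\gam+1}p$. If $\OO$ is the half-space or a smooth bounded domain, $0<\ell<k$ are integers and $\gam\in(-1,\infty)\setminus\{jp-1:j\in\NN_1\}$, then
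\begin{equation}\label{eq:Ro}
\big[L^p(\OO,w_\gam;X),W^{k,p}_\BB(\OO,w_\gam;X)\big]_{\frac\ell k}=W^{\ell,p}_\BB(\OO,w_\gam;X)
\end{equation}
for every UMD space $X$, and likewise without $\BB$. A version for Dirichlet and Neumann conditions on rough domains is contained in \cite{LLRV25}. Among the problems left open in \cite{Ro25} are the critical weights $\gam=jp-1$, fractional smoothness for $\gam\ge p-1$, and interpolation in $p$ and $\gam$. The lack of a description of the fractional spaces is also pointed out in \cite{LLRV25}. We solve these three problems together.

Following a suggestion in \cite{Ro25}, we put $H^{0,p}:=L^p$ and
\begin{equation}\label{eq:defH}
H^{s,p}(\OO,w_\gam;X):=\big[L^p(\OO,w_\gam;X),W^{k,p}(\OO,w_\gam;X)\big]_{\frac sk},\qquad s>0,\quad k:=\lfloor s\rfloor+1.
\end{equation}
Throughout, we write
\[
\sigma:=s-\tfrac{\gam+1}p,\qquad \sigma_j:=s_j-\tfrac{\gam_j+1}{p_j}.
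\]
If $\BB_i$ is the boundary value of the differential operator $B_i$, then we define
\begin{equation}\label{eq:defHB}
H^{s,p}_\BB(\OO,w_\gam;X):=\Big\{u\in H^{s,p}(\OO,w_\gam;X):\int_{\{\delta<1\}}\|B_iu\|^p\,\frac{\mathrm dx}{\delta}<\infty\text{ if }m_i\le\sigma\Big\}.
\end{equation}
For $m_i<\sigma$ the integral is finite if and only if $\BB_iu=0$ (Proposition \ref{prop:trace}). For $m_i=\sigma$ it is a condition of the type found by Lions and Magenes \cite{LM72}. Our main result reads as follows. The terminology is explained in Section \ref{sec:domains} and Definition \ref{def:normal}.

\begin{theorem}\label{thm:main}
Let $\OO$ be a special or bounded Lipschitz domain and let $X$ be a UMD Banach space. For $j\in\{0,1\}$ let $p_j\in(1,\infty)$, $\gam_j>-1$ and $s_j\ge0$. Let $\theta\in(0,1)$ and
\begin{equation}\label{eq:par}
s=(1-\theta)s_0+\theta s_1,\qquad\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac\gam p=(1-\theta)\frac{\gam_0}{p_0}+\theta\frac{\gam_1}{p_1}.
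\end{equation}
\begin{enumerate}[(i)]
\item We have $H^{k,p}(\OO,w_\gam;X)=W^{k,p}(\OO,w_\gam;X)$ for all $k\in\NN_0$, and
\[
\big[H^{s_0,p_0}(\OO,w_{\gam_0};X),H^{s_1,p_1}(\OO,w_{\gam_1};X)\big]_\theta=H^{s,p}(\OO,w_\gam;X).
\]
\item If $\OO$ and the normal system $\BB$ are of class $C^\lambda$ with $\lambda>\max\{\sigma_0,\sigma_1\}$, then
\[
\big[H_\BB^{s_0,p_0}(\OO,w_{\gam_0};X),H_\BB^{s_1,p_1}(\OO,w_{\gam_1};X)\big]_\theta=H_\BB^{s,p}(\OO,w_\gam;X).
\]
If $\sigma_0<\sigma_1$, then the boundary conditions may be omitted from the first space.
\end{enumerate}
\end{theorem}

In particular, we can say exactly when \eqref{eq:Ro} holds.

\begin{corollary}\label{cor:int}
Let $p\in(1,\infty)$, $\gam>-1$, let $0<\ell<k$ be integers and let $X$ be a UMD Banach space. Let $\OO$ and the normal system $\BB$ be of class $C^\lambda$ with $\lambda>k-\frac{\gam+1}p$. Then \eqref{eq:Ro} holds if and only if $\ell-\frac{\gam+1}p\notin\{m_0,\dots,m_n\}$. If $\ell-\frac{\gam+1}p=m_i$, then the left-hand side of \eqref{eq:Ro} equals
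\[
\Big\{u\in W^{\ell,p}_\BB(\OO,w_\gam;X):\int_{\{\delta<1\}}\|B_iu\|^p\,\frac{\mathrm dx}\delta<\infty\Big\}.
\]
\end{corollary}

Some comments on the hypotheses are in order.
\begin{enumerate}[(i)]
\item The boundary systems of \cite[Definition 5.4]{Ro25} are of class $C^\lambda$ for $\lambda$ slightly larger than $k-\frac{\gam+1}p$. Hence Theorem \ref{thm:main} contains \cite[Theorems 1.1 \& 6.5]{Ro25}, with no additional assumption on the coefficients.
\item On the half-space and for $\gam\in(-1,p-1)$, the space \eqref{eq:defH} is the usual Bessel potential space by \cite[Propositions 5.5 \& 5.6]{LMV17}. In this range, for fixed $p$ and $\gam$ and non-critical smoothness, part (ii) is \cite[Theorem 6.4]{Ro25}. Earlier results with a change of weight include \cite{CE19} and \cite[Proposition 3.9]{LLRV24}, as well as \cite{KR26,Lo00} for spaces built on the homogeneous weighted scale.
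\item By our convention, a domain of class $C^\lambda$ with $\lambda<1$ is a Lipschitz domain. So the Dirichlet condition is covered on all Lipschitz domains if $\sigma_0,\sigma_1<1$. The bound $1$ cannot be raised. Indeed, by \cite[Theorems 1.1 \& 1.2]{LYYYZ26} and reiteration, there is a bounded $C^1$-domain on which (ii) fails for $p_j=2$, $\gam_j=0$, $\sigma_0=\frac12$, $\sigma=1$ and every $\sigma_1\in(1,\frac32]$.
\end{enumerate}

The proof in \cite{Ro25} is based on the characterisation of trace spaces. We do not use trace spaces. Instead, we reduce Theorem \ref{thm:main} to the interpolation of weighted $L^p$-spaces by means of the following result (see Theorems \ref{thm:lift} and \ref{thm:retract}).

\begin{theorem}\label{thm:tools}
Let $p\in(1,\infty)$, $\gam>-1$, $s\ge0$ and let $X$ be a UMD Banach space.
\begin{enumerate}[(i)]
\item On a special Lipschitz domain $\OO$ there is a group $(J_z)_{z\in\CC}$ of Fourier multipliers, independent of $p$ and $\gam$, such that $J_s:H^{s,p}(\OO,w_\gam;X)\to L^p(\OO,w_\gam;X)$ is an isomorphism.
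\item If $\OO$ and $\BB$ are of class $C^\lambda$ with $\lambda>\sigma$, then $H^{s,p}_\BB(\OO,w_\gam;X)$ is a retract of
\[
H^{s,p}(\OO,w_\gam;X)\times L^p(\{\delta<1\},w_{\gam-sp};X).
\]
One pair of maps serves all such $(s,p,\gam)$ with $s$ in a given bounded set.
\end{enumerate}
\end{theorem}

Several ideas behind Theorem \ref{thm:tools} are classical. Lifting operators with holomorphic symbols are standard on the half-space \cite{Es81}, and kernels supported in a cone were used on Lipschitz domains by Rychkov \cite{Ry99}. That one-sided operators admit weights outside $A_p$ is known from the work of Sawyer \cite{Sa86}, see also \cite{CK18}. Translations into the domain appear in the real interpolation of weighted spaces in \cite{Gr63} and \cite[Chapter 3]{Tr78}. For (ii) we use mollifiers with variable step \cite{Bu98}, a regularised defining function as in \cite{Li85,LLRV25}, and the successive correction of normal boundary conditions as in \cite{Am19,Ro25,Se72}. Boundary conditions are expressed by weighted integrability in \cite{KR26} as well. The main point here is that the correction is carried out by differential operators in the interior. These remain bounded when $\sigma$ reaches or passes one of the $m_i$.

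We leave some questions aside. Spaces of negative smoothness with boundary conditions, a range of which is covered by \cite[Theorem 6.4]{Ro25} for $\gam<p-1$, are not considered. Neither is the borderline regularity $\lambda=\max\{\sigma_0,\sigma_1\}$. Theorem \ref{thm:tools} applies to the real method too, but we do not derive an intrinsic description of the resulting spaces.

\subsection*{Outline}
Section \ref{sec:prelim} fixes the notation and lists the results that we quote. Section \ref{sec:lift} contains the lifting operators and the proof of Theorem \ref{thm:main}(i). In Section \ref{sec:reg} we regularise functions near the boundary and define traces. The boundary conditions are corrected in Section \ref{sec:bdry}, and Theorem \ref{thm:main}(ii) is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\NN_0=\{0,1,\dots\}$, $\NN_1=\{1,2,\dots\}$, $x=(x_1,\tilde x)\in\RR\times\RR^{d-1}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Open balls are denoted by $\mathbb B(x,r)$. The Fourier transform is $\mc Ff(\xi)=\int f(x)e^{-\ii x\cdot\xi}\dd x$, and $m(D)=\mc F^{-1}m\mc F$. For non-integer $\mu>0$, $\Cb^\mu$ is the usual space of bounded H\"older functions. From now on $p\in(1,\infty)$, $X$ is a complex UMD space and $Y$ is an arbitrary complex Banach space. Equality of Banach spaces includes equivalence of norms.

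\subsection{Domains}\label{sec:domains}
A \emph{special Lipschitz domain} is, after a rigid motion, a set $\OO=\{x_1>h(\tilde x)\}$ with $h$ Lipschitz. Its \emph{height function} $t(x):=x_1-h(\tilde x)$ satisfies $t\eqsim\delta$ on $\OO$, and the direction of the $x_1$-axis is called \emph{vertical}.

The letter $\lambda$ always denotes a positive non-integer. If $\lambda>1$, then $\OO$ is \emph{of class $C^\lambda$} if $\nabla h\in\Cb^{\lambda-1}$. If $\lambda<1$, then every special Lipschitz domain is said to be of class $C^\lambda$. A bounded domain is Lipschitz, or of class $C^\lambda$, if near each boundary point it coincides with a special domain of that kind. In what follows, $\OO$ is a special or bounded Lipschitz domain.

For bounded $\OO$ we fix finitely many bounded open sets $U_\iota$, $\iota\ge1$, and special domains $\OO_\iota$ of the same class with $\OO\cap U_\iota=\OO_\iota\cap U_\iota$. We also fix $0\le\eta_\iota\in\Cc^\infty(U_\iota)$ with $\sum_\iota\eta_\iota=1$ near $\pa\OO$. Let $t_\iota$ and $e_\iota$ be the height function and the vertical unit vector of $\OO_\iota$. Then $t_\iota\eqsim\delta$ on the part of $\OO$ in any compact subset of $U_\iota$. For special $\OO$ we use the single chart $\OO_1=\OO$, $\eta_1=1$.

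\subsection{Weighted function spaces}
For $\gam\in\RR$ let $L^p_\gam:=L^p(\OO,w_\gam;Y)$, and let $W^{k,p}_\gam$ be the space of all $u$ with $\pa^\alpha u\in L^p_\gam$ for $|\alpha|\le k$. The spaces \eqref{eq:defH} and \eqref{eq:defHB} are abbreviated to $H^{s,p}_\gam$ and $H^{s,p}_{\gam,\BB}$. Decay at the boundary is measured in
\[
V^\tau=V^\tau_p:=L^p\big(\{x\in\OO:\delta(x)<1\},\delta^{-1-\tau p};Y\big),\qquad\tau\in\RR.
\]
We say that a function on $\OO$ is in $V^\tau$ if its restriction is. These spaces decrease as $\tau$ increases, and $\delta^\mu V^\tau=V^{\tau+\mu}$. Note that $-1-\sigma p=\gam-sp$, and that the condition in \eqref{eq:defHB} reads $B_iu\in V^0$. On a special domain,
\begin{equation}\label{eq:const}
\text{a function of $\tilde x$ alone is in $V^0$ only if it vanishes almost everywhere.}
\end{equation}

The next lemma consists of the two classical Hardy inequalities (see, e.g., \cite[Lemma 3.2]{LV18}) applied on vertical lines, after multiplication by $\eta_\iota$ if $\OO$ is bounded.

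\begin{lemma}\label{lem:Hardy}
\begin{enumerate}[(i)]
\item If $\gam>-1$ and $k\in\NN_0$, then $W^{k+1,p}_{\gam+p}\hookrightarrow W^{k,p}_\gam$.
\item Let $\OO$ be special, $\tau>0$, $v\in C^\infty(\OO;Y)$ and $\pa_1v\in V^{\tau-1}$. Then $g(\tilde x):=\lim_{x_1\downarrow h(\tilde x)}v(x)$ exists for almost all $\tilde x$, and $\|v-g\|_{V^\tau}\lesssim\|\pa_1v\|_{V^{\tau-1}}$.
\end{enumerate}
\end{lemma}

The UMD property enters only through the weighted Mihlin theorem \cite[Proposition 3.1]{MV15}: for $w\in A_p(\RR^d)$ and smooth $m$,
\begin{equation}\label{eq:Mihlin}
\|m(D)\|_{\mc L(L^p(\RR^d,w;X))}\lesssim\|m\|_{\rm M}:=\max_{|\alpha|\le d+2}\sup_{\xi}|\xi|^{|\alpha|}|\pa^\alpha m(\xi)|.
\end{equation}

\subsection{The complex interpolation method}
Let $(A_0,A_1)$ and $(F_0,F_1)$ be interpolation couples. We use that $A_0\cap A_1$ is dense in $[A_0,A_1]_\theta$, and the following three facts.
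\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} \emph{Stein--Weiss theorem} \cite[Section 1.18.5]{Tr78}. If $\gam_0,\gam_1\in\RR$ and \eqref{eq:par} holds, then $[L^{p_0}_{\gam_0},L^{p_1}_{\gam_1}]_\theta=L^p_\gam$ and $[V^{\sigma_0}_{p_0},V^{\sigma_1}_{p_1}]_\theta=V^\sigma_p$. Note that $\sigma=(1-\theta)\sigma_0+\theta\sigma_1$.
\item\label{I2} \emph{Retracts} \cite[Section 1.2.4]{Tr78}. Let $\mc I:A_j\to F_j$ and $\mc P:F_j\to A_j$ be bounded for $j\in\{0,1\}$, with $\mc P\mc I=\id$. Then $[A_0,A_1]_\theta=\mc P[F_0,F_1]_\theta$, with equivalent norm $\|\mc Iu\|_{[F_0,F_1]_\theta}$.
\item\label{I3} \emph{Stein interpolation} \cite[Theorem 2.1]{Vo92}. Let $\mathscr G$ be a dense subspace of $A_0\cap A_1$ and let $T_z:\mathscr G\to F_0\cap F_1$ be linear. Suppose that for each $u\in\mathscr G$ the map $z\mapsto T_zu$ is entire and bounded on $\{0\le\operatorname{Re}z\le1\}$, and that $\|T_zu\|_{F_j}\le C\|u\|_{A_j}$ for $\operatorname{Re}z=j$. Then $\|T_\theta u\|_{[F_0,F_1]_\theta}\le C\|u\|_{[A_0,A_1]_\theta}$ for $u\in\mathscr G$.
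\end{enumerate}

\section{Bessel potential spaces on Lipschitz domains}\label{sec:lift}
In this section we prove Theorems \ref{thm:tools}(i) and \ref{thm:main}(i). In Sections \ref{sec:mult} and \ref{sec:J} the domain $\OO$ is special.

\subsection{One-sided Fourier multipliers}\label{sec:mult}
Let $L>0$ be a Lipschitz constant for $h$ and put
\[
K:=\{y:y_1\ge L|\tilde y|\},\qquad K^*:=\{\omega:y\cdot\omega\ge0\text{ for all }y\in K\}.
\]
Then $t(x+y)\ge t(x)$ for $x\in\RR^d$ and $y\in K$. For $\mu\in\RR$ let $\Sigma^\mu$ be the set of functions $m$ that are holomorphic near the tube $\RR^d+\ii K^*$, polynomially bounded on it, and satisfy $|\pa^\alpha m(\xi)|\le C_\alpha\langle\xi\rangle^{\mu-|\alpha|}$ on $\RR^d$ for all $\alpha$. Clearly $\Sigma^\mu\Sigma^{\mu'}\subseteq\Sigma^{\mu+\mu'}$.

For $m\in\Sigma^\mu$, the Paley--Wiener--Schwartz theorem for tubes \cite[Section 7.4]{Ho90} gives $\supp\mc F^{-1}m\subseteq-K$. Hence the transpose $m(-D)$ of $m(D)$ acts continuously on each of the spaces
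\[
\mc S_\eps:=\{\varphi\in\mc S(\RR^d):\supp\varphi\subseteq\{t\ge\eps\}\},\qquad\eps>0.
\]
Let $\mc E$ be the space of those $u\in\mc D'(\OO;X)$ that are continuous for the Schwartz topology on $\Cc^\infty\cap\mc S_\eps$, for every $\eps>0$. Such a $u$ extends uniquely to each $\mc S_\eps$. By H\"older's inequality, $L^p_\gam\subseteq\mc E$ for all $\gam$. We define $m(D):\mc E\to\mc E$ by $\langle m(D)u,\varphi\rangle:=\langle u,m(-D)\varphi\rangle$. This action is multiplicative in $m$, the symbol $(\ii\xi)^\alpha$ gives $\pa^\alpha$, and on $\Cc^\infty(\OO;X)$ it is the usual multiplier followed by restriction to $\OO$.

\begin{lemma}\label{lem:mult}
If $\gam>-1$ and $m\in\Sigma^0$, then $\|m(D)\|_{\mc L(L^p_\gam)}\lesssim\|m\|_{\rm M}$.
\end{lemma}
\begin{proof}
Convergence in $L^p_\gam$ implies pointwise convergence on each $\mc S_\eps$, so it suffices to estimate $m(D)f$ for $f\in\Cc^\infty(\OO;X)$. If $\gam\le0$, then $|t|^\gam\in A_p(\RR^d)$, because $x\mapsto(t(x),\tilde x)$ is bi-Lipschitz, and \eqref{eq:Mihlin} applies.

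Let $\gam>0$. Since $m(-D)$ preserves every $\mc S_\eps$, we have $m(D)f=m(D)(\mathbf 1_{\{t>\tau\}}f)$ on $\{t>\tau\}$ for each $\tau>0$. Thus \eqref{eq:Mihlin} with $w=1$ yields
\[
\int_{\{t>\tau\}}\|m(D)f\|^p\dd x\lesssim\|m\|_{\rm M}^p\int_{\{t>\tau\}}\|f\|^p\dd x.
\]
Integration against $\gam\tau^{\gam-1}\dd\tau$ over $(0,\infty)$ gives the claim.
\end{proof}

\subsection{The lifting operators}\label{sec:J}
We need an elliptic symbol in this class. Fix $0\le\phi\in\Cc^\infty(\operatorname{int}K)$ with $\int\phi=1$ and, using principal branches, put
\[
a(\xi):=\int\phi(y)(1-\ii y\cdot\xi)^{1/2}\dd y.
\]

\begin{lemma}\label{lem:symbol}
For $z\in\CC$ we have $a^{2z}\in\Sigma^{\operatorname{Re}z}$ and, locally uniformly in $\operatorname{Re}z$,
\begin{equation}\label{eq:symbol}
|\pa^\alpha a^{2z}(\xi)|\lesssim(1+|z|)^{|\alpha|}e^{\frac\pi2|\operatorname{Im}z|}\langle\xi\rangle^{\operatorname{Re}z-|\alpha|},\qquad\xi\in\RR^d.
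\end{equation}
Moreover, for $k\in\NN_0$ there are $c_\alpha\in\Sigma^0$ with $a^{2k}=\sum_{|\alpha|\le k}c_\alpha(\ii\xi)^\alpha$.
\end{lemma}
\begin{proof}
For $\psi\in\Cc^\infty(\operatorname{int}K)$ and $\mu=\pm\frac12$ let $b^\mu_\psi(\xi):=\int\psi(y)(1-\ii y\cdot\xi)^\mu\dd y$. On the tube we have $\operatorname{Re}(1-\ii y\cdot\xi)\ge1$, so $b^\mu_\psi$ is holomorphic near it and polynomially bounded on it. For real $\xi$ we have $|b^\mu_\psi(\xi)|\lesssim\langle\xi\rangle^\mu$. In the case $\mu=-\frac12$ this holds because $\int|\psi(y)||y\cdot\omega|^{-1/2}\dd y$ is bounded uniformly over unit vectors $\omega$. If $|\alpha|=|\beta|$, then
\[
\xi^\beta\pa_\xi^\alpha(1-\ii y\cdot\xi)^\mu=y^\alpha\pa_y^\beta(1-\ii y\cdot\xi)^\mu,
\]
and integration by parts gives $\xi^\beta\pa^\alpha b^\mu_\psi=(-1)^{|\beta|}b^\mu_{\pa^\beta(y^\alpha\psi)}$. Therefore $b^\mu_\psi\in\Sigma^\mu$, and in particular $a\in\Sigma^{1/2}$.

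On the tube, $(1-\ii y\cdot\xi)^{1/2}$ has argument in $(-\frac\pi4,\frac\pi4)$. Hence so does $a$, and
\[
\operatorname{Re}a(\xi)\ge2^{-1/2}\int\phi(y)|1-\ii y\cdot\xi|^{1/2}\dd y.
\]
The right-hand side is at least $2^{-1/2}$ on the tube and at least $c\langle\xi\rangle^{1/2}$ on $\RR^d$. The chain rule now gives $a^{2z}\in\Sigma^{\operatorname{Re}z}$ and \eqref{eq:symbol}. Finally,
\[
a^2=a\,b^{-1/2}_\phi-\sum_{j=1}^da\,b^{-1/2}_{y_j\phi}\,\ii\xi_j
\]
has coefficients in $\Sigma^0$, and we take the $k$-th power.
\end{proof}

The operators $J_z:=a^{2z}(D)$ form a group on $\mc E$. For $s\in\RR$ we put $\mc H^{s,p}_\gam:=J_{-s}L^p_\gam$, with norm $\|J_su\|_{L^p_\gam}$.

\begin{theorem}\label{thm:lift}
Let $\OO$ be special, $p_j\in(1,\infty)$, $\gam_j>-1$, $s_j\in\RR$ and assume \eqref{eq:par}. Then $\mc H^{k,p}_\gam=W^{k,p}_\gam$ for $k\in\NN_0$, and
\[
[\mc H^{s_0,p_0}_{\gam_0},\mc H^{s_1,p_1}_{\gam_1}]_\theta=\mc H^{s,p}_\gam.
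\]
In particular, $\mc H^{s,p}_\gam=H^{s,p}_\gam$ for $s\ge0$.
\end{theorem}
\begin{proof}
\textit{Step 1: integer smoothness.} For $|\alpha|\le k$ the symbol of $\pa^\alpha J_{-k}$ is in $\Sigma^0$, so $J_{-k}:L^p_\gam\to W^{k,p}_\gam$ is bounded by Lemma \ref{lem:mult}. Its inverse $J_k=\sum_{|\alpha|\le k}c_\alpha(D)\pa^\alpha$ is bounded from $W^{k,p}_\gam$ to $L^p_\gam$ by the same lemma.

\textit{Step 2: a dense subspace.} Write $L_j:=L^{p_j}_{\gam_j}$, $A_j:=\mc H^{s_j,p_j}_{\gam_j}$ and
\[
\mathscr G:=\{u\in\mc E:J_zu\in L_0\cap L_1\text{ for all }z\in\CC\}.
\]
The operator $\Phi_\eps u:=\int\phi(y)u(\cdot+\eps y)\dd y$ has the symbol $\mc F\phi(-\eps\xi)$. This symbol is in every $\Sigma^\mu$, and its norm $\|\cdot\|_{\rm M}$ does not depend on $\eps$. Moreover, $\Phi_\eps f\to f$ in $L_j$ as $\eps\downarrow0$ for $f\in\Cc^\infty(\OO;X)$. Hence $\Phi_\eps\to\id$ strongly on $L_j$, and also on $A_j$ because $\Phi_\eps$ commutes with $J_z$. Since $\Phi_\eps$ maps $L_0\cap L_1$ and $A_0\cap A_1$ into $\mathscr G$, the space $\mathscr G$ is dense in both. As $\mathscr G$ is invariant under $J_z$, it is also dense in $[A_0,A_1]_\theta$ and in $\mc H^{s,p}_\gam$.

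\textit{Step 3: interpolation.} The map $z\mapsto a^{2z}$ is holomorphic for $\|\cdot\|_{\rm M}$ on $\{\operatorname{Re}z<0\}$. Let $u\in\mathscr G$. Writing $J_zu=J_{z-k}J_ku$ with $k$ large, we see from Lemma \ref{lem:mult} and \eqref{eq:symbol} that $z\mapsto J_zu$ is entire with values in $L_j$ and in $A_j$, and of at most exponential growth in vertical strips. Also, $\|J_{\ii\tau}\|_{\mc L(L_j)}\lesssim e^{2|\tau|}$ for $\tau\in\RR$. So \ref{I3} applies to the two families
\[
T_z^\pm:=e^{(z-\theta)^2}J_{\pm((1-z)s_0+zs_1)}.
\]
With \ref{I1} it gives
\[
\|J_su\|_{L^p_\gam}\lesssim\|u\|_{[A_0,A_1]_\theta}\quad\text{and}\quad\|J_{-s}u\|_{[A_0,A_1]_\theta}\lesssim\|u\|_{L^p_\gam},\qquad u\in\mathscr G.
\]
Thus the norms of $[A_0,A_1]_\theta$ and $\mc H^{s,p}_\gam$ are equivalent on a common dense subspace. Both spaces embed continuously into $\mc D'(\OO;X)$, so they coincide.
\end{proof}

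\subsection{Interpolation without boundary conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For special domains this is Theorem \ref{thm:lift}. If $\OO$ is bounded, we add an interior chart: $U_0:=\OO$, $\eta_0:=1-\sum_{\iota\ge1}\eta_\iota$ on $\OO$, and a half-space $\OO_0\supseteq\overline\OO$. Take $\zeta_\iota\in\Cc^\infty(U_\iota)$ equal to one on $\supp\eta_\iota$. The maps $\mc Iu:=(\eta_\iota u)_\iota$ and $\mc P(u_\iota)_\iota:=\sum_\iota\zeta_\iota u_\iota$ exhibit $W^{k,p}_\gam(\OO)$ as a retract of $\prod_\iota W^{k,p}_\gam(\OO_\iota)$ for all $k,p,\gam$. By \ref{I2} and \eqref{eq:defH} they do the same for the spaces $H^{s,p}_\gam$. Both assertions now follow from \ref{I2} and the special case.
\end{proof}

\begin{corollary}\label{cor:emb}
Let $\gam>-1$ and $s\ge0$.
\begin{enumerate}[(i)]
\item If $|\alpha|\le s$, then $\pa^\alpha:H^{s,p}_\gam\to H^{s-|\alpha|,p}_\gam$ is bounded.
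\item If $k>s$ is an integer, then $W^{k,p}_{\gam+(k-s)p}\hookrightarrow H^{s,p}_\gam$.
\item The restrictions to $\OO$ of functions in $\Cc^\infty(\RR^d;X)$ are dense in $H^{s,p}_\gam$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from the integer case by interpolation. For (ii), Lemma \ref{lem:Hardy}(i) gives $W^{k,p}_{\gam+kp}\hookrightarrow L^p_\gam$. We interpolate this with the identity on $W^{k,p}_\gam$ at $\theta=\frac sk$. For (iii) it suffices to consider $W^{k,p}_\gam$ on a special domain. There $\Phi_\eps u$ is smooth in a neighbourhood of $\overline\OO$, since $\supp\phi\subseteq\operatorname{int}K$, and it remains to cut off at infinity.
\end{proof}

\section{Regularisation and traces}\label{sec:reg}
In this section we split a function in $H^{s,p}_\gam$ into a smooth part and a part that satisfies every boundary condition. We fix an integer $N$ larger than $\lambda$ and than all values of $s$ under consideration. We also fix $\eps_0\in(0,\frac14]$, which will be taken small in Section \ref{sec:bdry}.

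\subsection{Mollifiers with variable step}
By \cite[Chapter VI, Theorem 2]{St70} there is a $\rho\in C^\infty(\OO)$ with $c\delta\le\rho\le\frac12\delta$ and $|\pa^\alpha\rho|\lesssim\delta^{1-|\alpha|}$. Take $\psi\in\Cc^\infty(\mathbb B(0,1))$ with $\int\psi=1$ and vanishing moments of orders $1,\dots,N$. For $u\in L^1_{\rm loc}(\OO;Y)$ put
\[
Eu(x):=\rho(x)^{-d}\int\psi\Big(\frac{y-x}{\rho(x)}\Big)u(y)\dd y.
\]
Then $Eu$ is smooth, and $EP=P$ for polynomials $P$ of degree at most $N$. Differentiation of the kernel gives
\begin{equation}\label{eq:point}
\|\pa^\alpha Eu(x)\|\lesssim\delta(x)^{-|\alpha|-d}\int_{\mathbb B(x,\delta(x)/2)}\|u(y)\|\dd y.
\end{equation}

\begin{lemma}\label{lem:E}
Let $\gam\in\RR$, $0\le k\le N$ and $u\in W^{k,p}_\gam$. Then
\begin{align}
\|\delta^{|\alpha|-k}\pa^\alpha(u-Eu)\|_{L^p_\gam}&\lesssim\|u\|_{W^{k,p}_\gam}\qquad\text{if }|\alpha|\le k,\label{eq:E1}\\
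\|\delta^{|\alpha|-k}\pa^\alpha Eu\|_{L^p_\gam}&\lesssim\|u\|_{W^{k,p}_\gam}\qquad\text{if }|\alpha|\ge k.\label{eq:E2}
\end{align}
If $\mu\in(0,N)$ is not an integer and $b\in\Cb^\mu(\RR^d;Y)$, then
\begin{equation}\label{eq:E3}
\|\pa^\alpha(b-Eb)\|\lesssim\delta^{\mu-|\alpha|}\quad\text{if }|\alpha|<\mu,\qquad\|\pa^\alpha Eb\|\lesssim\delta^{\mu-|\alpha|}\quad\text{if }|\alpha|>\mu.
\end{equation}
\end{lemma}
\begin{proof}
Take a Whitney cover of $\OO$ by balls $\mathbb B_l=\mathbb B(x_l,\delta_l/10)$, where $\delta_l=\delta(x_l)$, such that the balls $\mathbb B_l^*=\mathbb B(x_l,3\delta_l/4)$ have bounded overlap. Let $P_l$ be the averaged Taylor polynomial of $u$ on $\mathbb B_l^*$ of degree less than $k$, with $P_l=0$ if $k=0$. The Poincar\'e inequality states that
\[
\|\pa^\alpha(u-P_l)\|_{L^p(\mathbb B_l^*)}\lesssim\delta_l^{k-|\alpha|}\|\nabla^ku\|_{L^p(\mathbb B_l^*)},\qquad|\alpha|\le k.
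\]
By \eqref{eq:point} and the case $\alpha=0$, the same bound holds for $\|\pa^\alpha(Eu-P_l)\|_{L^p(\mathbb B_l)}$ and all $\alpha$, since $Eu-P_l=E(u-P_l)$. We have $\delta\eqsim\delta_l$ on $\mathbb B_l^*$, and $\pa^\alpha P_l=0$ for $|\alpha|\ge k$. So summation over $l$ gives \eqref{eq:E1} and \eqref{eq:E2}. For \eqref{eq:E3} at a point $x$, apply \eqref{eq:point} to $b-P$, where $P$ is the Taylor polynomial of $b$ at $x$ of degree $\lfloor\mu\rfloor$.
\end{proof}

\subsection{Spaces of smooth functions}

\begin{definition}
For $\tau\in\RR$ let $Z^\tau=Z^\tau(Y)$ be the space of all $v\in C^\infty(\OO;Y)$ that vanish on $\{\delta>\eps_0\}$ and satisfy
\[
\pa^\alpha v\in V^\kappa\quad\text{whenever}\quad\kappa<0\text{ and }\kappa\le\tau-|\alpha|.
\]
It carries the corresponding seminorms. For non-integer $\mu>0$ let $\mc M^\mu$ consist of the scalar- or operator-valued smooth functions $b$ on $\{\delta<2\eps_0\}$ with $\|\pa^\alpha b\|\lesssim\delta^{-(|\alpha|-\mu)_+}$ for all $\alpha$.
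\end{definition}

By definition, $Z^\tau$ decreases as $\tau$ increases, $\pa_j$ maps $Z^\tau$ to $Z^{\tau-1}$, and
\begin{equation}\label{eq:ZV}
Z^\tau\hookrightarrow V^\tau\qquad\text{for }\tau<0.
\end{equation}
By \eqref{eq:E3}, $E$ maps $\Cb^\mu$ into $\mc M^\mu$ if $\mu<N$. The class $\mc M^\mu$ is closed under products, and under real powers of scalar functions with a positive lower bound. This follows from the chain rule, since $k\mapsto(k-\mu)_+$ is superadditive.

\begin{lemma}\label{lem:calc}
Let $b\in\mc M^\mu$ and $\tau<\mu$. Then multiplication by $b$ is continuous from $Z^\tau$ to $Z^\tau$. If, in addition, $\mu>1$ and $\|b\|\lesssim\delta$, then it is continuous from $Z^{\tau-1}$ to $Z^\tau$.
\end{lemma}
\begin{proof}
Let $\kappa<0$, $\kappa\le\tau-|\alpha|$ and $\alpha=\alpha'+\alpha''$. With $\kappa':=\kappa+(|\alpha'|-\mu)_+$ we have
\[
\|\pa^{\alpha'}b\,\pa^{\alpha''}v\|_{V^\kappa}\lesssim\|\pa^{\alpha''}v\|_{V^{\kappa'}}.
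\]
If $|\alpha'|<\mu$, then $\kappa'=\kappa<0$. Otherwise $\kappa'\le\tau-\mu<0$. Also $\kappa'\le\kappa+|\alpha'|\le\tau-|\alpha''|$, which proves the first assertion. Under the additional hypotheses, $\alpha'\ne0$ gives $\kappa'\le\kappa+|\alpha'|-1\le\tau-1-|\alpha''|$, while for $\alpha'=0$ we may take $\kappa'=\kappa-1$.
\end{proof}

Let $\chi$ be a smooth function of $\rho$ that equals one for small $\delta$ and vanishes for $\delta\ge\eps_0$. All its derivatives are bounded. We put $Gu:=\chi Eu$. This depends only on the restriction of $u$ to $\{\delta<1\}$.

\begin{proposition}\label{prop:G}
Let $\gam>-1$ and $0\le s<N$.
\begin{enumerate}[(i)]
\item We have $Z^\sigma\hookrightarrow H^{s,p}_\gam$, and $G:H^{s,p}_\gam\to Z^\sigma$ is continuous.
\item The operators $\id-G:H^{s,p}_\gam\to H^{s,p}_\gam\cap V^\sigma$ and $G:V^\sigma\to H^{s,p}_\gam\cap V^\sigma$ are bounded.
\item If $|\alpha|\le s$, then $\pa^\alpha:H^{s,p}_\gam\cap V^\sigma\to V^{\sigma-|\alpha|}$ is bounded.
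\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Step 1: proof of (i).} For integers $k\ge N$ put $F_k:=W^{k,p}_{\gam+(k-s)p}=W^{k,p}_{(k-\sigma)p-1}$. Since $\sigma-k<0$, we have $Z^\sigma\hookrightarrow F_k$. Moreover, $F_k\hookrightarrow H^{s,p}_\gam$ by Corollary \ref{cor:emb}(ii).

By \eqref{eq:E2}, and because $\delta\le1$ on $\supp\chi$, the operators
\[
G:L^p_\gam\to W^{k,p}_{\gam+kp}\quad\text{and}\quad G:W^{N,p}_\gam\to W^{k,p}_{\gam+(k-N)p}
\]
are bounded. By Theorem \ref{thm:main}(i), so is $G:H^{s,p}_\gam\to F_k$. Now let $\kappa<0$ and $\kappa\le\sigma-|\alpha|$. Choose $k\ge\max\{N,|\alpha|\}$ and put $j:=k-|\alpha|$. Then $j-\kappa\ge k-\sigma$, so Lemma \ref{lem:Hardy}(i) gives
\[
\|\pa^\alpha Gu\|_{V^\kappa}\lesssim\|\pa^\alpha Gu\|_{W^{j,p}_{(j-\kappa)p-1}}\le\|Gu\|_{F_k}\lesssim\|u\|_{H^{s,p}_\gam}.
\]

\textit{Step 2: proof of (ii) and (iii).} Let $|\alpha|\le s$. Interpolating \eqref{eq:E1} between $k=|\alpha|$ and $k=N$, we find that $\pa^\alpha(\id-E):H^{s,p}_\gam\to V^{\sigma-|\alpha|}$ is bounded. The function $(1-\chi)Eu$ vanishes for small $\delta$, so it is controlled by \eqref{eq:E2} with $k=0$. Hence
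\begin{equation}\label{eq:G1}
\|\pa^\alpha(u-Gu)\|_{V^{\sigma-|\alpha|}}\lesssim\|u\|_{H^{s,p}_\gam},\qquad|\alpha|\le s.
\end{equation}
Next, \eqref{eq:E2} with $k=0$ and weight exponent $-1-\sigma p$ gives
\begin{equation}\label{eq:G2}
\|\pa^\alpha Gf\|_{V^{\sigma-|\alpha|}}\lesssim\|f\|_{V^\sigma}\qquad\text{for all }\alpha.
\end{equation}
In particular, $G$ maps $V^\sigma$ continuously into $Z^\sigma$. Together with (i) these estimates prove (ii). Adding them with $f=u$ proves (iii).
\end{proof}

\subsection{The trace operator}

\begin{proposition}\label{prop:trace}
Let $\gam>-1$ and $\sigma>0$. The restriction to $\pa\OO$ extends uniquely to a bounded operator $\Tr:H^{s,p}_\gam\to L^p(\pa\OO;X)$, and these operators are consistent for different $(s,p,\gam)$.

Let $m<\sigma$ and let $B=\sum_{|\alpha|\le m}b_\alpha\pa^\alpha$ with $b_\alpha\in\Cb^\eps(\RR^d;\mc L(X,Y))$ for some $\eps\in(0,1)$. For $u\in H^{s,p}_\gam$ we have $Bu\in V^0$ if and only if $\sum_\alpha b_\alpha\Tr\pa^\alpha u=0$. In that case $\|Bu\|_{V^0}\lesssim\|u\|_{H^{s,p}_\gam}$.
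\end{proposition}
\begin{proof}
After multiplying $u$ and $\pa^\alpha u$ by $\eta_\iota$, we may assume that $\OO$ is special. Let $0<\tau<\min\{\sigma,1\}$. Since $Gu\in Z^\sigma$, we have $\pa_1Gu\in V^{\tau-1}$. By Lemma \ref{lem:Hardy}(ii) and \eqref{eq:G1}, the vertical limit $g$ of $Gu$ exists and
\[
\|u-g\|_{V^0}\le\|u-g\|_{V^\tau}\lesssim\|u\|_{H^{s,p}_\gam}.
\]
Consequently,
\[
\|g\|_{L^p(\RR^{d-1};X)}\lesssim\|g\|_{V^{-(\gam+1)/p}}\le\|u-g\|_{V^0}+\|u\|_{L^p_\gam}\lesssim\|u\|_{H^{s,p}_\gam}.
\]
By \eqref{eq:const}, $g$ is the only function of $\tilde x$ with $u-g\in V^0$, so $g$ is the boundary value if $u$ is the restriction of a test function on $\RR^d$. We set $\Tr u:=g$. Uniqueness follows from Corollary \ref{cor:emb}(iii). Consistency holds because one operator $G$ serves any two sets of parameters.

We apply this to $\pa^\alpha u\in H^{s-|\alpha|,p}_\gam$ and use $\|b_\alpha(x)-b_\alpha(h(\tilde x),\tilde x)\|\lesssim\delta(x)^\eps$. This gives
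\[
\Big\|Bu-\sum_\alpha b_\alpha|_{\pa\OO}\Tr\pa^\alpha u\Big\|_{V^0}\lesssim\|u\|_{H^{s,p}_\gam},
\]
and the remaining assertions follow from \eqref{eq:const}.
\end{proof}

\section{Correction of normal boundary conditions}\label{sec:bdry}
In this section $\OO$ is of class $C^\lambda$. If $\lambda>1$, then $\nu$ denotes the inward unit normal. The following definition adapts \cite[Definition 5.4]{Ro25} to such domains.

\begin{definition}\label{def:normal}
Let $0\le m_0<\dots<m_n<\lambda$ be integers, let $Y_0,\dots,Y_n$ be non-zero Banach spaces and let
\[
B_i=\sum_{|\alpha|\le m_i}b_{i,\alpha}\pa^\alpha,\qquad\BB_i=\sum_{|\alpha|\le m_i}b_{i,\alpha}\Tr\pa^\alpha,\qquad b_{i,\alpha}\in\Cb^{\lambda-m_i}(\RR^d;\mc L(X,Y_i)).
\]
We call $\BB=(\BB_0,\dots,\BB_n)$ a \emph{normal system of class $C^\lambda$} if there are $b_i^{\rm c}\in\Cb^{\lambda-m_i}(\RR^d;\mc L(Y_i,X))$ such that
\begin{equation}\label{eq:normal}
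\sum_{|\alpha|=m_i}\nu^\alpha b_{i,\alpha}b_i^{\rm c}=\id_{Y_i}\quad\text{on }\pa\OO.
\end{equation}
\end{definition}

If $\lambda<1$, then only the order $0$ occurs and $\nu$ is not needed. We equip $H^{s,p}_{\gam,\BB}$ with the complete norm $\|u\|_{H^{s,p}_\gam}+\sum_{m_i\le\sigma}\|B_iu\|_{V^0}$. By Proposition \ref{prop:G}(iii),
\begin{equation}\label{eq:flat}
H^{s,p}_\gam\cap V^\sigma\hookrightarrow H^{s,p}_{\gam,\BB}.
\end{equation}

If $\lambda>1$, we need a smooth defining function. The function $t_*:=\arctan\sum_{\iota\ge1}\eta_\iota t_\iota$ is in $\Cb^\lambda(\RR^d)$. On $\pa\OO$ it vanishes and satisfies $\nabla t_*=|\nabla t_*|\nu$ with $|\nabla t_*|\ge1$. Put $r:=Et_*\in\mc M^\lambda$. By \eqref{eq:E3},
\[
|r-t_*|\lesssim\delta^\lambda\quad\text{and}\quad|\nabla r-\nabla t_*|\lesssim\delta^{\lambda-1}.
\]
Moreover, $e_\iota\cdot\nu\gtrsim1$ on $\pa\OO\cap U_\iota$. So we can take $\eps_0$ so small that on $\{\delta<2\eps_0\}$
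\[
|r|\lesssim\delta,\qquad|\nabla r|\gtrsim1,\qquad\pa_{e_\iota}r\gtrsim1\ \text{ near }\supp\eta_\iota.
\]
For every $\lambda$ we also require that on this strip $\sum_{\iota\ge1}\eta_\iota=1$, and that there $\delta=\operatorname{dist}(\cdot,\pa\OO_\iota)$ on $\supp\eta_\iota$.

In the rest of this section, each assertion that a function belongs to $V^\tau$ includes a bound by finitely many seminorms of the data. The operator $T$ below is a Taylor polynomial in the vertical direction, evaluated at the boundary.

\begin{lemma}\label{lem:T}
There is a differential operator $T$, independent of $p$ and $\tau$, that is continuous on $Z^\tau(Y)$ for all $\tau<\lambda$ and has the following properties for $v\in Z^\tau(Y)$.
\begin{enumerate}[(i)]
\item If $\tau\ge0$, then $v-Tv\in V^0$.
\item If $\tau<0$ or $v\in V^0$, then $Tv\in V^\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k:=\lfloor\lambda\rfloor$. If $k\ge1$, let $D_\iota:=(\pa_{e_\iota}r)^{-1}\pa_{e_\iota}$, so that $D_\iota r=1$. Define
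\[
Tv:=\sum_{\iota\ge1}v_\iota,\qquad v_\iota:=\sum_{j=0}^k\frac{(-r)^j}{j!}D_\iota^j(\eta_\iota v).
\]
For $k=0$ this means $v_\iota=\eta_\iota v$. The coefficient of $D_\iota$ satisfies the estimates of $\mc M^{\lambda-1}$ near $\supp\eta_\iota$, which is all that the proof of Lemma \ref{lem:calc} uses. That lemma gives $D_\iota^j(\eta_\iota v)\in Z^{\tau-j}$ for all $j$, and then $v_\iota\in Z^\tau$. So $T$ is continuous on $Z^\tau$.

If $\tau\ge0$ and $j\ge1$, then $Z^{\tau-j}\hookrightarrow V^{-j}$ by \eqref{eq:ZV}. Hence $v_\iota-\eta_\iota v\in V^0$, which proves (i). Part (ii) follows from \eqref{eq:ZV} if $\tau<0$ and from (i) if $\tau=0$.

Let $\tau>0$ and $v\in V^0$. We claim that $\pa_{e_\iota}v_\iota\in V^{\tau-1}$. For $k=0$ this is \eqref{eq:ZV}, because $\tau<1$. For $k\ge1$ the derivative of the sum telescopes:
\[
D_\iota v_\iota=\frac{(-r)^k}{k!}D_\iota^{k+1}(\eta_\iota v).
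\]
Since $\tau<k+1$, we have $D_\iota^{k+1}(\eta_\iota v)\in V^{\tau-k-1}$ by \eqref{eq:ZV}, and the claim follows. By Lemma \ref{lem:Hardy}(ii) on $\OO_\iota$, the function $v_\iota$ has a vertical limit $g$ with $v_\iota-g\in V^\tau\subseteq V^0$. But $v_\iota\in V^0$, so $g=0$ by \eqref{eq:const}. Thus $v_\iota\in V^\tau$.
\end{proof}

We write $Z^\sigma_\BB:=Z^\sigma(X)\cap H^{s,p}_{\gam,\BB}$.

\begin{proposition}\label{prop:Q}
Let $\BB$ be a normal system of class $C^\lambda$. There is a differential operator $Q$ such that
\[
Q:Z^\sigma(X)\to Z^\sigma_\BB\quad\text{and}\quad\id-Q:Z^\sigma_\BB\to V^\sigma
\]
are continuous for all $p\in(1,\infty)$, $\gam>-1$ and $s\in[0,N)$ with $\sigma<\lambda$.
\end{proposition}
\begin{proof}
\textit{Step 1: construction.} Put
\[
\overline B_i:=\sum_{|\alpha|\le m_i}(Eb_{i,\alpha})\pa^\alpha,\qquad c_i:=\frac{|\nabla r|^{-m_i}}{m_i!}Eb_i^{\rm c},\qquad S_iv:=r^{m_i}c_iT\overline B_iv.
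\]
The factors containing $r$ are absent if $m_i=0$. The function $c_i$ and the coefficients of $\overline B_i$ are in $\mc M^{\lambda-m_i}$. By Lemma \ref{lem:calc}, the maps
\[
\overline B_i:Z^\sigma(X)\to Z^{\sigma-m_i}(Y_i)\quad\text{and}\quad r^{m_i}c_i:Z^{\sigma-m_i}(Y_i)\to Z^\sigma(X)
\]
are continuous. Hence $S_i$ and
\[
Q:=(\id-S_n)\cdots(\id-S_1)(\id-S_0)
\]
are continuous on $Z^\sigma(X)$. By \eqref{eq:E3}, the coefficients of $B_i-\overline B_i$ are $O(\delta^\eps)$ for some $\eps>0$. Since $Z^0\hookrightarrow V^{-\eps}$, it follows that
\begin{equation}\label{eq:Bbar}
(B_i-\overline B_i)v\in V^0\qquad\text{if }v\in Z^\sigma(X)\text{ and }m_i\le\sigma.
\end{equation}

\textit{Step 2: the triangular structure.} We show that for $g\in Z^{\sigma-m_i}(Y_i)$,
\begin{equation}\label{eq:tri}
\begin{aligned}
B_j(r^{m_i}c_ig)&\in V^0&&\text{if }j<i\text{ and }m_j\le\sigma,\\
B_i(r^{m_i}c_ig)-g&\in V^0&&\text{if }m_i\le\sigma.
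\end{aligned}
\end{equation}
Write $m:=m_i$ and $f:=c_ig\in Z^{\sigma-m}$, and let $|\alpha|\le\min\{m,\sigma\}$. Then $\pa^\alpha(r^mf)$ is a linear combination of terms
\[
r^{m-k}\,\pa^{\beta_1}r\cdots\pa^{\beta_k}r\,\pa^{\beta_0}f,\qquad\beta_0+\dots+\beta_k=\alpha,\quad\beta_1,\dots,\beta_k\ne0.
\]
The derivatives of $r$ that occur are bounded, because $|\alpha|<\lambda$. If $k<m$, then $k-m<0$. Also $k-m\le\sigma-m-|\beta_0|$, since $k+|\beta_0|\le|\alpha|\le\sigma$. So $\pa^{\beta_0}f\in V^{k-m}$, and the term is in $V^0$. Terms with $k=m$ occur only if $|\alpha|=m$, and they add up to $m!(\nabla r)^\alpha f$. This proves the first line of \eqref{eq:tri}. It also shows that, modulo $V^0$,
\[
B_i(r^mc_ig)\equiv\sum_{|\alpha|=m}\Big(\frac{\nabla r}{|\nabla r|}\Big)^\alpha b_{i,\alpha}(Eb_i^{\rm c})g\qquad\text{if }m\le\sigma.
\]
Compare the coefficient of $g$ with \eqref{eq:normal} at a nearest boundary point. By H\"older continuity and \eqref{eq:E3}, it equals $\id+O(\delta^\eps)$ for some $\eps>0$. As $g\in Z^0\hookrightarrow V^{-\eps}$, the second line of \eqref{eq:tri} follows.

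\textit{Step 3: the range of $Q$.} Let $v\in Z^\sigma(X)$. Put $v_{-1}:=v$ and $v_i:=v_{i-1}-S_iv_{i-1}$, so that $Qv=v_n$. Let $m_i\le\sigma$. By \eqref{eq:tri}, Lemma \ref{lem:T}(i) and \eqref{eq:Bbar}, we have modulo $V^0$
\[
B_iS_iv_{i-1}\equiv T\overline B_iv_{i-1}\equiv\overline B_iv_{i-1}\equiv B_iv_{i-1}.
\]
Thus $B_iv_i\in V^0$. By the first line of \eqref{eq:tri}, $B_iS_lv_{l-1}\in V^0$ for all $l>i$. Hence $B_iQv\in V^0$.

\textit{Step 4: the range of $\id-Q$.} Let $v\in Z^\sigma_\BB$ and $0\le i\le n$. Either $\sigma-m_i<0$, or $\overline B_iv\in V^0$ by \eqref{eq:Bbar}. In both cases Lemma \ref{lem:T}(ii) gives $T\overline B_iv\in V^{\sigma-m_i}$. So $S_iv\in Z^\sigma\cap V^\sigma$, and $S_iv\in Z^\sigma_\BB$ by \eqref{eq:flat}. By induction, all the $v_i$ from Step 3 are in $Z^\sigma_\BB$. Therefore $v-Qv=\sum_{i=0}^nS_iv_{i-1}\in V^\sigma$.
\end{proof}

\section{Complex interpolation of spaces with boundary conditions}\label{sec:main}
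Throughout this section, $\OO$ and the normal system $\BB$ are of class $C^\lambda$. We first state the results and derive their consequences. The two theorems are proved in Section \ref{sec:proofs}.

\subsection{Main results}
With $R:=(\id-Q)G$ we define, for locally integrable $u$ and $f$,
\[
\mc Iu:=(u,Ru),\qquad\mc P(u,f):=u-GRu+Gf.
\]
These maps do not depend on $s\in[0,N)$, $p$ or $\gam$, and $\mc P\mc I=\id$.

\begin{theorem}\label{thm:retract}
Let $\gam>-1$ and $s\in[0,N)$ with $\sigma<\lambda$. Then
\[
\mc I:H^{s,p}_{\gam,\BB}\to H^{s,p}_\gam\times V^\sigma_p\quad\text{and}\quad\mc P:H^{s,p}_\gam\times V^\sigma_p\to H^{s,p}_{\gam,\BB}
\]
are bounded.
\end{theorem}

The next statement is Theorem \ref{thm:main}(ii).

\begin{theorem}\label{thm:B}
Let $p_j\in(1,\infty)$, $\gam_j>-1$, $s_j\ge0$ and $\sigma_j<\lambda$ for $j\in\{0,1\}$, and assume \eqref{eq:par}. Then
\begin{equation}\label{eq:BB}
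[H^{s_0,p_0}_{\gam_0,\BB},H^{s_1,p_1}_{\gam_1,\BB}]_\theta=H^{s,p}_{\gam,\BB}.
\end{equation}
If $\sigma_0<\sigma_1$, then also
\begin{equation}\label{eq:oneB}
[H^{s_0,p_0}_{\gam_0},H^{s_1,p_1}_{\gam_1,\BB}]_\theta=H^{s,p}_{\gam,\BB}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Operators with $m_i\ge k-\frac{\gam+1}p$ play no role in the statement, so we discard them. If none remain, Theorem \ref{thm:main}(i) applies. Otherwise $W^{k,p}_\BB=H^{k,p}_{\gam,\BB}$ by Proposition \ref{prop:trace}. By \eqref{eq:oneB}, the left-hand side of \eqref{eq:Ro} is $H^{\ell,p}_{\gam,\BB}$. Again by Proposition \ref{prop:trace}, this space is $W^{\ell,p}_\BB$ if $\sigma=\ell-\frac{\gam+1}p$ is none of the $m_i$, and it is the stated subspace if $\sigma=m_i$.

It remains to see that this subspace is proper. Take $y\in Y_i\setminus\{0\}$ and $\varphi\in\Cc^\infty(\RR^d)$ that does not vanish identically on $\pa\OO$. Then $g:=\chi\varphi y$ is in $Z^0(Y_i)$ but not in $V^0$. By \eqref{eq:tri}, the function $u:=r^{m_i}c_ig\in Z^\sigma$ belongs to $W^{\ell,p}_\BB$, while $B_iu\notin V^0$.
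\end{proof}

\begin{remark}
If $\sigma_0<\sigma_1$, then by \eqref{eq:BB} and \eqref{eq:oneB} the first endpoint may be any Banach space between $H^{s_0,p_0}_{\gam_0,\BB}$ and $H^{s_0,p_0}_{\gam_0}$. In particular, it may be the space defined by trace conditions only.
\end{remark}

As an application we describe the fractional domains of the Dirichlet Laplacian on rough domains. Let $k\in\NN_0$ and $\gam\in(-1,2p-1)\setminus\{p-1\}$. Let $\OO$ be a bounded $C^{1,\mu}$-domain, where $\mu\in[0,1]$ and $\mu>1-\frac{\gam+1}p$. By \cite[Theorem 1.1]{LLRV25}, the operator $A=-\Delta$ on $W^{k,p}(\OO,w_{\gam+kp})$ with domain $W^{k+2,p}_{\Tr}(\OO,w_{\gam+kp})$ has a bounded $H^\infty$-calculus.

\begin{corollary}
In this situation, $D(A^\theta)=H^{k+2\theta,p}_{\Tr}(\OO,w_{\gam+kp})$ for every $\theta\in(0,1)$.
\end{corollary}
\begin{proof}
Since $A$ has bounded imaginary powers, $D(A^\theta)=[W^{k,p}_{\gam+kp},D(A)]_\theta$, see \cite[Corollary 15.3.10]{HNVW23}. Apply \eqref{eq:oneB} with a non-integer $\lambda\in(2-\frac{\gam+1}p,1+\mu)$.
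\end{proof}

\subsection{The proofs of Theorems \ref{thm:retract} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
By Proposition \ref{prop:G}(ii) and \eqref{eq:flat}, the operators
\begin{equation}\label{eq:GB}
\id-G:H^{s,p}_\gam\to H^{s,p}_{\gam,\BB}\quad\text{and}\quad G:V^\sigma\to H^{s,p}_{\gam,\BB}
\end{equation}
are bounded. With Proposition \ref{prop:G}(i), the first of these shows that $G$ maps $H^{s,p}_{\gam,\BB}$ continuously into $Z^\sigma_\BB$. So $R:H^{s,p}_{\gam,\BB}\to V^\sigma$ is bounded by Proposition \ref{prop:Q}, and hence $\mc I$ is bounded.

For $u\in H^{s,p}_\gam$ and $f\in V^\sigma$ we write
\[
\mc P(u,f)=QGu+(\id-G)u+(\id-G)Ru+Gf.
\]
By Propositions \ref{prop:G}(i) and \ref{prop:Q}, the operator $QG:H^{s,p}_\gam\to H^{s,p}_{\gam,\BB}$ is bounded, and $R$ is bounded on $H^{s,p}_\gam$. The last three terms are then controlled by \eqref{eq:GB}.
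\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textit{Step 1: proof of \eqref{eq:BB}.} Take $N>\max\{s_0,s_1,\lambda\}$. Theorem \ref{thm:retract} applies to both endpoints and to $(s,p,\gam)$, with the same maps. By \ref{I2}, Theorem \ref{thm:main}(i) and \ref{I1},
\[
[H^{s_0,p_0}_{\gam_0,\BB},H^{s_1,p_1}_{\gam_1,\BB}]_\theta=\mc P\big([H^{s_0,p_0}_{\gam_0},H^{s_1,p_1}_{\gam_1}]_\theta\times[V^{\sigma_0}_{p_0},V^{\sigma_1}_{p_1}]_\theta\big)=\mc P\big(H^{s,p}_\gam\times V^\sigma_p\big)=H^{s,p}_{\gam,\BB}.
\]
On the first and the last space, the norm is equivalent to $\|\mc Iu\|_{H^{s,p}_\gam\times V^\sigma_p}$.

\textit{Step 2: proof of \eqref{eq:oneB}.} Let $F$ be the left-hand side of \eqref{eq:oneB}. By Step 1 and Theorem \ref{thm:main}(i),
\[
H^{s,p}_{\gam,\BB}\hookrightarrow F\hookrightarrow H^{s,p}_\gam.
\]
It remains to prove that $\|B_iu\|_{V^0_p}\lesssim\|u\|_F$ whenever $m_i\le\sigma$.

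Suppose that $m_i<\sigma$. Since $\sigma<\sigma_1$, the operator $\BB_i$ vanishes on $H^{s_0,p_0}_{\gam_0}\cap H^{s_1,p_1}_{\gam_1,\BB}$, which is dense in $F$. It is continuous on $H^{s,p}_\gam$, so it vanishes on $F$. Proposition \ref{prop:trace} gives the estimate.

Suppose that $m_i=\sigma$. The single operator $\BB_i$ is a normal system of class $C^\lambda$. It imposes no condition on $H^{s_0,p_0}_{\gam_0}$, because $\sigma_0<m_i$. By Step 1 for this system,
\[
F\hookrightarrow[H^{s_0,p_0}_{\gam_0,\BB_i},H^{s_1,p_1}_{\gam_1,\BB_i}]_\theta=H^{s,p}_{\gam,\BB_i},
\]
which is the required estimate.
\end{proof}

\end{document}
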